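\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Separatrices for vector fields on $(\C^n,0)$]{Lie algebras of corank one and separatrices for vector fields on $(\C^n,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a holomorphic vector field on $(\C^n,0)$ has a separatrix whenever it belongs to a finite-dimensional Lie algebra of vector fields of generic rank at least $n-1$. The same holds for meromorphically integrable vector fields and for those preserving a meromorphic affine connection. It follows that Ghys's question on second jets has an affirmative answer, in every dimension, on compact complex manifolds whose automorphism group has an orbit of codimension at most one.
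\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n$. Its holomorphic vector fields form the finite-dimensional Lie algebra $\mathfrak{X}(M)$ of the complex Lie group ${\rm Aut}(M)$. A {\it separatrix} of a vector field at a zero $p$ is an irreducible germ of analytic curve through $p$, possibly singular, to which the vector field is tangent. We shall prove the following result, in which $M$ need not be K\"ahler.

\medskip

\noindent {\bf Theorem A}. {\sl Suppose that ${\rm Aut}(M)$ has an orbit of dimension at least $n-1$. If $p$ is an isolated zero of $Z\in\mathfrak{X}(M)$, then $Z$ has a separatrix at $p$ and
$$
J^2(Z)(p)\neq 0 .
$$}

Theorem~A comes from a local statement, which is our main result. The {\it rank} of a space of vector fields is the dimension of its span at a generic point.

\medskip

\noindent {\bf Theorem B}. {\sl Let $\fs$ be a finite-dimensional solvable Lie algebra of germs of holomorphic vector fields vanishing at $0\in\C^n$. Suppose that $\fs$ is contained in a finite-dimensional space $W$ of germs of meromorphic vector fields such that
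$$
[\fs,W]\subset W \qquad\text{and}\qquad {\rm rank}\, W\geq n-1 .
$$
Then the elements of $\fs$ have a common separatrix.}

\medskip

Thus $n-1$ commuting, generically independent vector fields vanishing at the origin have a common separatrix. Taking $\dim\fs=1$, we also obtain a separatrix for each element vanishing at the origin of an {\it arbitrary} finite-dimensional Lie algebra of rank at least $n-1$. The method applies to two other natural classes of vector fields.

\medskip

\noindent {\bf Theorem C}. {\sl Let $X_1,\ldots,X_m$ be commuting germs of meromorphic vector fields on $(\C^n,0)$ with common meromorphic first integrals $F_1,\ldots,F_{n-m}$. Assume that $X_1\wedge\cdots\wedge X_m\not\equiv0$ and $dF_1\wedge\cdots\wedge dF_{n-m}\not\equiv0$. Then those $X_i$ which are holomorphic and vanish at the origin have a common separatrix.}

\medskip

In particular, a holomorphic Hamiltonian system which is integrable in the sense of Liouville has a separatrix at each equilibrium, however degenerate.

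\medskip

\noindent {\bf Theorem D}. {\sl Let $\fs$ be a finite-dimensional solvable Lie algebra of germs of holomorphic vector fields vanishing at $0\in\C^n$. If $\fs$ preserves a meromorphic affine connection, then its elements have a common separatrix.}

\medskip

Let us compare these statements with earlier work. For $n=2$, Theorem~B contains the theorem of Camacho and Sad \cite{CS}, which we use in that dimension. G\'omez-Mont and Luengo \cite{GL} found vector fields without separatrices on $(\C^3,0)$, so that $n-1$ cannot in general be replaced by $n-2$. The linear action of $\mathfrak{sl}_2$ on $\C^2$ shows that the solvability of $\fs$ is needed too. The closest result, and our starting point, is the theorem of Rebelo and Reis \cite{RR}, which is the case of Theorem~B where $n=3$ and $\fs=W$ has dimension~$2$. Centralizers of vector fields, and invariant sets arising from them, are studied by Cerveau and Lins Neto in \cite{CL}. The integrability condition in Theorem~C is the meromorphic version of the one used in normal form theory \cite{Zu}, and \cite{RR} points out that theory as one source of the problem. For the case $m=1$, see Rib\'on \cite{Ri}.

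Ghys asked whether the second jet of a complete, or more generally semi-complete, vector field is non-zero at every isolated singular point. Rebelo \cite{Re} proved this in dimension~$2$, and \cite{RR} proves it for compact threefolds with $\dim{\rm Aut}(M)\geq2$; see \cite{RR2} for a survey. Theorem~A covers all almost homogeneous manifolds and all manifolds of cohomogeneity one. With a short additional argument it also recovers the result on threefolds (Remark~\ref{threefolds}). We do not answer the question for vector fields without any symmetry.

The proof in \cite{RR} reduces the problem to an invariant hypersurface with an isolated singularity. In higher dimensions the natural reduction leads to a {\it minimal} invariant set $S$, whose dimension and codimension are arbitrary. Most of the given vector fields may vanish on $S$, and singular spaces do carry vector fields without separatrices, even complete ones \cite{GL,Gu}. We therefore work with the formal symmetries of the whole structure at the points of $S\setminus\{0\}$. Minimality forces these to be transitive along $S$ (Section~3). The central step shows that, under a growth condition, they have no monodromy (Section~4). They then give a transitive Lie algebra of vector fields on $S\setminus\{0\}$, and this is incompatible with minimality when $\dim S\geq2$ (Section~2).

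The transitivity argument adapts Gromov's open-dense orbit theorem \cite{Gr} and its meromorphic version by Dumitrescu \cite{Du}. The monodromy argument uses the Taylor projector of Katz \cite[\S8]{Ka}, in the spirit of Ogus's work on formal neighborhoods \cite{Og}, along with a degree estimate of the kind used in the moduli theory of logarithmic connections \cite{Ni}. We also rely on Malgrange's Frobenius theorem \cite{Ma}, as does \cite{RR}, on Deligne's canonical extension \cite{De}, and on an extension theorem of van Straten and Steenbrink \cite{SS}.

\section{Minimal invariant sets}

Throughout the paper, $\fs$ is a finite-dimensional solvable Lie algebra of germs of holomorphic vector fields vanishing at $0\in\C^n$. A vector field on a germ of analytic space is a derivation of its local ring. It vanishes at the origin if it preserves the maximal ideal $\fm$, and it is then called {\it nilpotent} if it acts nilpotently on $\fm/\fm^2$. A derivation preserving an ideal also preserves its minimal primes \cite{Se}.

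We begin with vector fields that are not nilpotent.

\begin{lemma}\label{grading}
Let $(V,0)$ be an irreducible germ of analytic space, and let $Y$ be a non-nilpotent vector field on $V$ vanishing at $0$. Let $\fb$ be a finite-dimensional solvable Lie algebra of vector fields on $V$ which vanish at $0$ and commute with $Y$. Then $\fb$ has a common separatrix on which all its nilpotent elements vanish identically.
\end{lemma}

\begin{proof}
Take a minimal embedding $V\subset\C^e$ and extend $Y$ to $\C^e$. In suitable formal coordinates its semisimple part is $Y_s=\sum\lambda_ix_i\partial/\partial x_i$. After multiplying $Y$ by a constant, we may assume that ${\rm Re}\,\lambda_i>0$ exactly for $i\leq l$, where $l\geq1$. On each space of jets $Y_s$ is a polynomial in $Y$. Hence it acts on $\widehat\cO_V$ and commutes there with $\fb$.

The ideal $J=(x_{l+1},\ldots,x_e)\widehat\cO_V$ is generated by the eigenfunctions of $Y_s$ which vanish at $0$ and whose eigenvalues have non-positive real part. It is therefore stable under $\fb$. Moreover $\widehat\cO_V/J$ has positive dimension. Otherwise $\widehat\cO_V$ would be generated over $\C[[x_{l+1},\ldots,x_e]]$ by finitely many monomials, and the real parts of the eigenvalues would be bounded above. The non-zero elements $x_1^k$ show that they are not.

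Let $V^+\subset\C^e$ be the unstable manifold of $Y$, that is, the holomorphic invariant manifold corresponding to $\lambda_1,\ldots,\lambda_l$; see \cite{CaSa}. By the signs of their eigenvalues, $x_{l+1},\ldots,x_e$ vanish on $V^+$, so that $J$ defines $V\cap V^+$. The Poincar\'e--Dulac theorem gives holomorphic coordinates $y$ on $V^+$ in which $Y_s$ is linear and diagonal. The eigenspaces of $Y_s$ in $\C[[y]]$ are finite-dimensional spaces of polynomials. Thus $V\cap V^+$ is algebraic in these coordinates, and its coordinate ring $R$ is the sum of the eigenspaces of $Y_s$ in $\widehat\cO_V/J$.

Choose a homomorphism $\Z\lambda_1+\cdots+\Z\lambda_l\to\Z$ which is positive on $\lambda_1,\ldots,\lambda_l$. It gives a positive grading of $R$ for which $\fb$ acts in degree zero. By Borel's fixed point theorem, $\fb$ fixes a point of ${\rm Proj}\,R$. The cone over this point is a common separatrix. The graded pieces of its coordinate ring have dimension at most one, so that the nilpotent elements of $\fb$ act on them as zero.
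\end{proof}

An irreducible $\fs$-invariant germ $S\subset(\C^n,0)$ of positive dimension is {\it minimal} if it contains no smaller such germ. Every invariant germ of positive dimension contains a minimal one, and our task is to find a minimal germ of dimension one. {\it Until the end of Section~4, $S$ is a minimal germ of dimension $d\geq2$.}

Write $I\subset\cO=\cO_{\C^n,0}$ for its ideal, $\cO_S=\cO/I$, and $S^*=S\setminus\{0\}$. Let $S^\nu$ be the normalization of $S$, with local ring $(B,\fm)$. Representatives will be shrunk when necessary.

\begin{lemma}\label{minimal}
The following holds.
\begin{enumerate}
\item A non-zero $\fs$-stable ideal of $\cO_S$ or of $B$ has no zero other than the origin. In particular $S^*$ is smooth.
\item Every meromorphic function on $S$ annihilated by $\fs$ is constant.
\item There is $X\in\fs$ whose restriction to $S$ spans an ideal of $\fs|_S$, has no zero on $S^*$, and is nilpotent on $S^\nu$.
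\end{enumerate}
\end{lemma}

\begin{proof}
For $\cO_S$, item (1) restates minimality, and it applies to the ideal of the singular set. Holomorphic functions and vector fields on $S^*$ then extend to $S^\nu$, because $d\geq2$. The elements of $\fs$ still vanish at the origin of $S^\nu$. A non-zero ideal of $B$ meets $\cO_S$ non-trivially, which gives (1) for $B$.

If $f$ is a meromorphic first integral, the ideal $\{g\in\cO_S: gf\in\cO_S\}$ is stable. Hence $f$ is holomorphic on $S^*$ and belongs to $B$. If $f$ were not constant, the same would apply to $1/(f-f(0))$, which is absurd.

We have $\fs|_S\neq0$, since otherwise all curves in $S$ would be invariant. Lie's theorem gives an ideal $\C X|_S\neq 0$. The zero set of $X|_S$ is invariant, so it is the origin. A relation $[Y,X]=cX$ on $S$, with $Y\in\fs$ and $c\neq0$, forces $X$ to be nilpotent. If there is no such relation, then $X|_S$ is central, and it is nilpotent by Lemma~\ref{grading} and minimality.
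\end{proof}

We fix this vector field $X$. We also fix a resolution $\pi:\widetilde S\to S^\nu$, obtained by blowing up $\fm$ and then applying canonical desingularization \cite{BM}. It is an isomorphism over $S^*$, and $E=\pi^{-1}(0)=\sum E_i$ is a simple normal crossing divisor. There is a divisor $D=\sum a_iE_i$, with all $a_i>0$, such that $-D$ is $\pi$-ample. Every vector field on $S^\nu$ vanishing at $0$ lifts to a holomorphic vector field tangent to all the $E_i$.

\begin{lemma}\label{closed}
Let $Y$ be a vector field on $S^\nu$ vanishing at $0$. There is no closed holomorphic $1$-form $\theta$ on $S^*$ with $\theta(Y)\equiv1$.
\end{lemma}

\begin{proof}
A closed holomorphic $1$-form on a punctured isolated singularity of dimension at least~$2$ extends holomorphically to a resolution \cite[Theorem~1.3 and Corollary~1.4]{SS}. On the other hand, the lift of $Y$ acts on the projective manifold $E_1$ and on its ample line bundle $\cO(-D)|_{E_1}$. By Borel's theorem it has a zero on $E_1$, and $\theta(Y)$ vanishes there.
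\end{proof}

\begin{prop}\label{notransitive}
There is no finite-dimensional Lie algebra $\fg$ of holomorphic vector fields on $S^*$ which has rank $d$, contains $\fs|_S$, and satisfies $[\fg,X]\subset\C X$.
\end{prop}

\begin{proof}
Suppose that $\fg$ exists. Its elements extend to $S^\nu$ and preserve the $\fm$-primary ideal generated by $X(B)$, so they vanish at $0$. Let $\fg'$ be the centralizer of $X$ in $\fg$, which is an ideal of codimension at most one. If some $Y\in\fg'$ were not nilpotent, Lemma~\ref{grading} with $\fb=\C X$ would give a curve of zeros of $X$. Hence $\fg'$ acts by nilpotent operators on $\fm/\fm^k$, and it does so faithfully for large $k$. By Engel's theorem $\fg'$ is nilpotent, so $\fg$ is solvable.

Take a complete flag of ideals $(\fg_i)$ of $\fg$, and let $\fg_i=\fg_{i-1}\oplus\C Y$ be the first one of rank $d$. The loci where the ranks of $\fg_{i-1}$ and $\fg_i$ drop are $\fs$-invariant analytic subsets of $S^\nu$. These ranks are thus $d-1$ and $d$ everywhere on $S^*$. Define a holomorphic $1$-form on $S^*$ by $\theta(\fg_{i-1})=0$ and $\theta(Y)=1$. It is closed because $[\fg_i,\fg_i]\subset\fg_{i-1}$, and this contradicts Lemma~\ref{closed}.
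\end{proof}

\section{Formal symmetries along a minimal set}

Let $V$ be a finite-dimensional rational representation of the group of $\ell$-jets of automorphisms of $(\C^n,0)$, with $\ell\geq1$. It defines a vector bundle on $\C^n$, trivialized by translations, whose sections have Lie derivatives. A {\it structure} consists of a germ $\mu$ of meromorphic section of this bundle and of a connected algebraic subgroup $H\subset{\rm GL}(V)$ commuting with the group of jets. A vector field $Y$ {\it preserves} the structure if
$$
\mathcal{L}_Y\mu=A\mu\qquad\text{for some constant } A\in{\rm Lie}(H).
$$
We shall use three examples.
\begin{itemize}
\item[(B)] $\mu$ is a basis of $W$ and $H={\rm GL}(W)$. The condition is $[Y,W]\subset W$.
\item[(C)] $\mu=(X_1,\ldots,X_m,F_1,\ldots,F_{n-m})$ and $H$ is trivial.
\item[(D)] $\mu=(1,\Gamma_{ij}^k)$, where the $\Gamma_{ij}^k$ are Christoffel symbols, and $H$ is trivial. The first entry makes the affine transformation law of the symbols linear.
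\end{itemize}

Assume that $\fs$ preserves a structure. Let $h$ be the least common denominator of the components of $\mu$ and set $\tau=(h,h\mu)$, with $H$ acting trivially on the first entry. For $Y\in\fs$, the section $Y(h)\mu=\mathcal{L}_Y(h\mu)-Ah\mu$ is holomorphic, so $h$ divides $Y(h)$. Let $\varphi=(\varphi_i)$ be generators of $I$. Every $Y\in\fs$ is then part of a holomorphic solution $(Y,a,A,b,c,Z)$ of the linear differential system
\begin{equation}\label{system}
\begin{gathered}
\mathcal{L}_Y\tau=(a+A)\tau,\qquad Y(\varphi_i)=\sum_j b_{ij}\varphi_j,\qquad [Y,X]=cX+\sum_j\varphi_jZ_j,\\
dA=0,\qquad dc=0 .
\end{gathered}
\end{equation}
Here $a$, $b_{ij}$, $c$ are functions, $A$ takes values in ${\rm Lie}(H)$, and the $Z_j$ are vector fields. If $\fs$ is abelian, we impose $c=0$.

Fix a neighborhood of the origin on which these data are defined and $S^*$ is smooth and connected. For $p\in S^*$, let $\fz_p$ be the space of the components $Y$ of all {\it formal} solutions of (\ref{system}) at $p$. It is a Lie algebra of formal vector fields on $(\C^n,p)$ containing $\fs$. Its elements preserve the structure, are tangent to $S$, and normalize $\C X$ on $S$.

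Let $J_k(p)$ be the $k$-jet at $z=0$ of $z\mapsto(\tau,\varphi,X)(p+z)$. The vector space of all $k$-jets of such triples is acted upon by the $(k+\ell)$-jets of coordinate changes fixing $0$, and by the $k$-jets of the {\it gauge transformations}
$$
(\tau,\varphi,X)\longmapsto\Big(u\,g\tau,\ \beta\varphi,\ \gamma X+\sum\varphi_jZ_j\Big).
$$
Here $u$ is a unit, $g\in H$, $\beta$ is an invertible matrix of functions, and $\gamma\in\C^*$, with $\gamma=1$ if $\fs$ is abelian. The semidirect product $G_k$ of these two groups is a connected algebraic group. Writing $Y=v+(Y-v)$, with $v$ constant, we obtain the following criterion.
\begin{itemize}
\item[($*$)] The vector $dJ_k(p)v$ is tangent to the $G_k$-orbit of $J_k(p)$ if and only if the first three equations of (\ref{system}) can be solved up to order $k$ at $p$, with $A$ and $c$ constant and $Y(p)=v$.
\end{itemize}

\begin{lemma}\label{transitive}
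For each $k$ there is a $G_k$-orbit $\Omega_k$ containing $J_k(p)$ for all $p\in S$ outside a proper analytic subset, and for all $p\in S^*$ close enough to $0$. If $p\in S^*$ and $J_k(p)\in\Omega_k$ for every $k$, then the values at $p$ of the elements of $\fz_p$ fill $T_pS$.
\end{lemma}

\begin{proof}
The Zariski closure $T$ of $G_k\cdot J_k(S^*)$ is irreducible. Let $f$ be a $G_k$-invariant rational function on $T$. Its domain of definition is invariant and therefore meets $J_k(S^*)$, so that $f\circ J_k$ is a meromorphic function on $S$. This function is annihilated by $\fs$, in view of ($*$), and is constant by Lemma~\ref{minimal}. Hence $f$ is constant. By Rosenlicht's theorem \cite{Ro}, rational invariants separate generic orbits. Thus $T$ contains a Zariski open orbit $\Omega_k$.

For $Y\in\fs$, the system gives $Y(J_k)=\xi\cdot J_k$ with $\xi$ a holomorphic map to ${\rm Lie}(G_k)$. The pull-back by $J_k$ of the ideal of $T\setminus\Omega_k$ is therefore a non-zero $\fs$-stable ideal. This proves the first assertion.

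If $J_k(p)\in\Omega_k$ for all $k$, then ($*$) applies to every $v\in T_pS$ and every $k$. The Taylor coefficients of a solution with $Y(p)=v$ are subject to countably many linear equations, each involving finitely many unknowns. Every finite subsystem is solvable, hence so is the whole system.
\end{proof}

Next we organize the spaces $\fz_p$ into flat bundles. Let $\fz_p^k\subset\fz_p$ consist of the elements whose components vanish to order at least $k$ along $S$.

Let $\mathcal{D}$ be the $\cO$-module of linear differential operators taking tuples $(Y,a,A,b,c,Z)$ to functions. Let $\mathcal{R}$ be the submodule generated by all derivatives of the scalar equations in (\ref{system}). Denote by $\cP_k\subset\mathcal{D}$ the operators of order at most $k$ involving only $Y=\sum Y_l\,\partial_l$, and set $\cP=\bigcup\cP_k$. With $L$ the fraction field of $\cO_S$, put
$$
N=L\otimes_{\cO}(\mathcal{D}/\mathcal{R}),
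$$
and write $[P]$ for the class of an operator. For germs of vector fields $\xi$ on $\C^n$ tangent to $S$, the rule $\nabla_\xi[P]=[\xi\circ P]$ depends only on $\xi|_S$ and defines a flat connection on $N$. Let $N_k$ be the smallest $\nabla$-stable $L$-subspace containing $[\cP_k]$.

Choose finitely many vector fields $\xi_i$ tangent to $S$ and spanning $TS^*$. Consider the countable family formed by the derivatives of the equations and by the operators
\begin{equation}\label{operators}
Y\longmapsto\xi_{i_1}\cdots\xi_{i_j}\partial^\alpha Y_l .
\end{equation}
Each of them defines a linear form on jets at $p$. We call $p\in S^*$ {\it generic} if every finite subfamily has the same rank at $p$ as over $L$, and if $J_k(p)\in\Omega_k$ for all $k$. The other points lie in a countable union of proper analytic subsets.

\begin{lemma}\label{duality}
If $p$ is generic, then $\dim_LN_k=\dim_\C\fz_p/\fz_p^{k+1}$ whenever one of these is finite. An operator $P\in\cP$ has $[P]=0$ if and only if $P(Y)|_S=0$ for every generic $p$ near $0$ and every $Y\in\fz_p$.
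\end{lemma}

\begin{proof}
A linear form on jets at $p$ vanishes on all formal solutions exactly when it is a finite combination of derivatives of the equations at $p$. Thus, for generic $p$, finitely many operators (\ref{operators}) have the same rank in $N$ as they have as linear forms on $\fz_p$. Those with $|\alpha|\leq k$ span $N_k$, and their common kernel in $\fz_p$ is $\fz_p^{k+1}$. This proves the first assertion.

If $[P]=0$, then $fP\in\mathcal{R}+I\mathcal{D}$ for some $f\notin I$, so that $P(Y)|_S=0$. If $[P]\neq0$, adding $P$ increases the rank over $L$ of each finite family of derivatives of the equations. This is expressed by countably many non-zero minors. At a generic point where none of them vanishes, some $Y\in\fz_p$ has $P(Y)(p)\neq0$.
\end{proof}

\begin{lemma}\label{flat}
Suppose that all the $N_k$ are finite-dimensional. Then $N_k$ comes from a holomorphic flat bundle $\cN_k$ on a punctured neighborhood of $0$ in $S$, of which $[P]$ is a holomorphic section for each $P\in\cP_k$. Near $0$, the bundle $\cN_k$ is a flat subbundle of $\cN_{k+1}$.
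\end{lemma}

\begin{proof}
Let $N_{k,j}$ be the $\cO_S$-module generated by the classes $[\eta_1\cdots\eta_iP]$, where $i\leq j$, $P\in\cP_k$, and the $\eta$'s are tangent to $S$. It is finitely generated, and it spans $N_k$ for large $j$.

An element $U\in\fs$ acts on $\cP$ by
$$
(U\cdot P)(Y)=U(P(Y))-P([U,Y]).
$$
This action preserves $\cP_k$. It satisfies $U\cdot(fP)=U(f)P+f\,(U\cdot P)$ and $U\cdot(\eta P)=[U,\eta]P+\eta(U\cdot P)$. Since $[U,\fz_p]\subset\fz_p$, Lemma~\ref{duality} shows that it descends to classes. Therefore it preserves every $N_{k,j}$.

For large $j$, the annihilator of $N_{k,j+1}/N_{k,j}$ is thus a non-zero $\fs$-stable ideal. By Lemma~\ref{minimal}, the coherent sheaves defined by these two modules coincide on a punctured neighborhood of $0$. This common sheaf $\cN_k$ is stable under $\nabla$ and hence locally free. The inclusions $\cN_k\subset\cN_{k+1}$ are horizontal, so their images are subbundles.
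\end{proof}

\section{Flat bundles and the monodromy of symmetries}

A holomorphic flat bundle $\cN$ on $S^*$ has a canonical extension $\overline\cN$ to $\widetilde S$, and $\cN\mapsto\overline\cN$ is an exact functor \cite[II.5]{De}. In coordinates where $E=\{x_1\cdots x_l=0\}$, the bundle $\overline\cN$ has a frame in which
\begin{equation}\label{deligne}
\nabla=d+\sum_{i\leq l}R_i\frac{dx_i}{x_i}.
\end{equation}
The $R_i$ are commuting constant matrices whose eigenvalues have real parts in $[0,1)$.

A holomorphic section $s$ of $\cN$ on a punctured neighborhood of $0$ extends to a section of the double dual of $\pi_*\overline\cN$, because $S^\nu$ is normal and $d\geq2$. Hence $s$ is meromorphic along $E$. Let $\ord(s)$ be the largest integer $m$ such that $s$ is a holomorphic section of $\overline\cN(-mE)$, with $\ord(0)=\infty$.

The point of the next lemma is that its bound does not depend on the rank of $\cN$.

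\begin{lemma}\label{poles}
For each $r$ there is an integer $\kappa\geq0$ with the following property. If all composition factors of the monodromy of $\cN$ have dimension at most $r$, then every holomorphic section $s$ of $\cN$ on a punctured neighborhood of $0$ satisfies $\ord(s)\geq-\kappa$.
\end{lemma}

\begin{proof}
Assume $s\neq0$. Let $b_j\in\Z$ be its pole order along $E_j$, and set $\Pi=\sum b_jE_j$. Choose $i$ for which $e=b_i/a_i$ is maximal. It suffices to bound $e$ when $e>0$.

Let $C\subset E_i$ be a general complete intersection curve for a projective embedding of $E_i$ fixed in advance; if $d=2$, take $C=E_i$. The curve is smooth and meets the other components of $E$ transversely at distinct points. Its genus $g$ and the numbers $E_j\cdot C$ depend only on $i$. The section $s$ gives a non-zero map from $\Lambda=\cO(-\Pi)|_C$ to $\overline\cN|_C$. Since $eD-\Pi$ is effective and does not contain $E_i$,
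\begin{equation}\label{lower}
\deg\Lambda=e\,(-D\cdot C)+(eD-\Pi)\cdot C\geq e .
\end{equation}
By exactness, there is a non-zero map $\Lambda\to\overline{\mathcal V}|_C$ for some composition factor $\mathcal V$ of $\cN$.

We now construct a logarithmic connection on $\overline{\mathcal V}|_C$. Choose a meromorphic section $\sigma$ of $\cO(-E_i)|_C$ with simple zeros and poles, away from the other components of $E$. Their number can be bounded in terms of $g$ and $E_i\cdot C$, by writing this line bundle as a quotient of two very ample ones. If $x$ is a local equation of $E_i$, write $\sigma=ux$ on $C$ and $\nabla=d+R\,dx/x+\Theta$, where $\Theta$ has no pole along $E_i$. Then
$$
\nabla^C=d-R\,\frac{du}{u}+\Theta|_C
$$
is independent of $x$ and of the frame. It has simple poles on a set $Q$ whose cardinality $q$ is bounded independently of $\cN$ and $s$. The eigenvalues of its residues have real parts in $(-1,1)$.

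Let $F\subset\overline{\mathcal V}|_C$ be the smallest $\nabla^C$-stable subbundle containing the image of $\Lambda$, and let $\rho\leq r$ be its rank. The residue formula gives $\deg F\leq\rho q$. The Wronskian of order $\rho$ is a non-zero map
$$
\Lambda^{\otimes\rho}\longrightarrow\det F\otimes K_C(Q)^{\otimes\rho(\rho-1)/2}.
$$
Therefore $\deg\Lambda\leq q+r(g+q)$. Together with (\ref{lower}), this bounds $e$.
\end{proof}

\begin{lemma}\label{almost}
Let $s$ be a holomorphic section of $\cN$ on a punctured neighborhood of $0$. Suppose that $\nabla s$ is a holomorphic section of $\Omega^1_{\widetilde S}(\log E)\otimes\overline\cN(-mE)$, with $m\geq1$. Then there is a single-valued horizontal section $s_0$ with $\ord(s-s_0)\geq m$.
\end{lemma}

\begin{proof}
Expand $s=\sum s_\beta x^\beta$ in the frame (\ref{deligne}). If $\beta_i<m$ for some $i\leq l$, the hypothesis gives $(\beta_j+R_j)s_\beta=0$ for $j\leq l$ and $\beta_js_\beta=0$ for $j>l$. The matrix $\beta_j+R_j$ is invertible unless $\beta_j=0$. Hence all these $s_\beta$ vanish except possibly the constant term, and this term is horizontal. The same expansion shows that a horizontal section vanishing on $E$ is zero. The local constant terms therefore glue along $E$ to the required section.
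\end{proof}

We can now prove the main technical result.

\begin{teo}\label{growth}
Suppose that $\fs$ preserves a structure and has a minimal germ $S$ of dimension at least~$2$. Then, at every generic $p\in S^*$, the dimensions of the spaces $\fz_p^k/\fz_p^{k+1}$, $k\geq0$, have no finite upper bound.
\end{teo}

\begin{proof}
Assume that they are bounded by $r$. By Lemmas~\ref{duality} and~\ref{flat}, the flat bundles $\cN_0$ and $\cN_{k+1}/\cN_k$ have rank at most $r$. Lemma~\ref{poles} thus applies, with a single $\kappa$, to all the $\cN_k$ and to their flat quotients.

\smallskip

\noindent {\it Claim}. The monodromy of $\cN_0$ is trivial.

\smallskip

\noindent {\it Proof of the Claim}. Let $\mathcal{Q}_k$ be the quotient of $\cN_k$ by the subbundle spanned by its single-valued horizontal sections. The maps $\mathcal{Q}_k\to\mathcal{Q}_{k+1}$ are injective. For $P\in\cP_k$, let $\nu(P)$ be the order of the image of $[P]$ in $\mathcal{Q}_k$. It does not depend on $k$, by exactness of the canonical extension. Let $\nu_0\geq-\kappa$ be the minimum of $\nu$ on $\cP$.

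Using the coordinates $z$ of the ambient space $\C^n$, define
$$
T_jP=\sum_{|\alpha|<j}\frac{(-z)^\alpha}{\alpha!}\,\partial^\alpha\circ P\ \in\cP .
$$
Composing with $\partial_i$ on the left produces a telescoping sum, and we get
$$
\nabla[T_jP]=\sum_{i=1}^n dz_i\otimes\sum_{|\alpha|=j-1}\frac{(-z)^\alpha}{\alpha!}\,[\partial^\alpha\partial_i\circ P].
$$
The functions $z_i$ vanish on $E$, and all the classes on the right have order at least $-\kappa$. By Lemma~\ref{almost}, $\nu(T_jP)\geq j-1-\kappa$ for large $j$. Each term of $T_jP-P$ contains a factor $z_i$, so that $\nu(T_jP-P)\geq\nu_0+1$. Letting $j\to\infty$, we obtain $\nu(P)\geq\nu_0+1$ for every $P$. Hence $\nu_0=\infty$. Since $\cN_0$ is generated by classes of operators in $\cP$, we conclude that $\mathcal{Q}_0=0$. The claim is proved.

\smallskip

Each horizontal linear form $\lambda$ on $\cN_0$ is now single-valued. It defines a holomorphic vector field $\sum_l\lambda([Y_l])\partial_l$ along $S^*$, where $[Y_l]$ is the class of the operator $Y\mapsto Y_l$. Let $\fg$ be the finite-dimensional space of these vector fields.

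Take a generic point $p$ near $0$. Every $Y\in\fz_p$ defines the formal horizontal form $[P]\mapsto P(Y)|_S$ on $\cN_0$. This form converges, because $\nabla$ is holomorphic at $p$. We obtain an injection of $\fz_p/\fz_p^1$ into the space of horizontal forms, which is a bijection by Lemma~\ref{duality}. Thus the germs at $p$ of the elements of $\fg$ are exactly the restrictions to $S$ of the elements of $\fz_p$.

By analytic continuation, $\fg$ is a Lie algebra of vector fields tangent to $S^*$ which contains $\fs|_S$ and normalizes $\C X$. It has rank $d$ by Lemma~\ref{transitive}. This contradicts Proposition~\ref{notransitive}.
\end{proof}

\section{Proofs of Theorems B, C and D}

Let $W$ be as in Theorem~B, and let $p$ be a point near the origin. Denote by $\widehat\cO_p$ the ring of formal power series at $p$, and by $K$ the subfield of its fraction field annihilated by $W$. Let $\fc$ be the space of vector fields with coefficients in $\widehat\cO_p$ which commute with $W$.

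Suppose that $Y_1,\ldots,Y_m\in\fc$ are independent over $\widehat\cO_p$ and that $\sum f_iY_i\in\fc$, with the $f_i$ in the fraction field. Taking brackets with $W$ shows that $f_i\in K$. Consequently
\begin{equation}\label{span}
\dim_K(K\fc)\leq n .
\end{equation}
Since $W$ has rank at least $n-1$, we also have $du\wedge df=0$ for all $u,f\in K$.

\begin{lemma}\label{valuation}
Let $v$ be the order of vanishing either along a germ of submanifold at $p$ or along an irreducible formal hypersurface. If $v$ is non-trivial on $K$, then for every $f\in K$ with $v(f)=0$ there is $c\in\C$ with $v(f-c)>0$.
\end{lemma}

\begin{proof}
Choose $u\in K$ with $v(u)=e\neq0$. For a submanifold $\{y=0\}$, in coordinates $(x,y)$, let $u_0$ and $f_0$ be the initial forms of $u$ and $f$. They are homogeneous in $y$ of degrees $e$ and $0$, and $du_0\wedge df_0=0$. Contraction with $\sum y_j\partial/\partial y_j$ gives $e\,u_0\,df_0=0$, so $f_0$ is constant.

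For a hypersurface $\{g=0\}$, write $u=g^eu_1$. Then $(e\,dg+g\,du_1/u_1)\wedge df=0$, so that $dg\wedge df$ vanishes modulo $g$. The restriction of $f$ to the irreducible hypersurface has zero differential and is constant.
\end{proof}

\begin{lemma}\label{centralizer}
Let $v$ be the order of vanishing along a germ of submanifold at $p$, and let $(\fc^k)$ be the corresponding filtration of $\fc$.
\begin{enumerate}
\item If $v$ is non-trivial on $K$, then $\dim\fc^k/\fc^{k+1}\leq n$ for all $k$.
\item If $K\cap\widehat\cO_p=\C$, then $\fc$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{span}), any $Y_0,\ldots,Y_n\in\fc^k$ satisfy a relation $\sum f_iY_i=0$ over $K$, which we normalize by $\min v(f_i)=0$. By Lemma~\ref{valuation}, its terms of order $k$ give a non-trivial relation over $\C$ in $\fc^k/\fc^{k+1}$.

(2) Take a maximal family $Y_1,\ldots,Y_m\in\fc$ which is independent over $\widehat\cO_p$, and a non-zero $m\times m$ minor $\Delta$ of its matrix. By Cramer's rule, every element of $\fc$ is a combination of the $Y_i$ with coefficients in
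$$
K_\Delta=\{f\in K:\Delta f\in\widehat\cO_p\}.
$$
Let $g$ be a prime factor of $\Delta$, of multiplicity $e$. If the order along $g$ is trivial on $K$, no element of $K$ has a pole along $g$. Otherwise Lemma~\ref{valuation} shows that lowering the pole order along $g$ by one imposes at most one linear condition. In both cases the elements of $K_\Delta$ without a pole along $g$ form a subspace of codimension at most $e$. The intersection of these finitely many subspaces is $K\cap\widehat\cO_p=\C$. Hence $K_\Delta$ and $\fc$ are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $n\geq2$. Suppose that there is no common separatrix, so that all minimal germs have dimension at least~$2$. We use the structure (B). For any minimal germ $S$, the subspace $\fz_p\cap\fc$ has codimension at most $(\dim W)^2$ in $\fz_p$. By Theorem~\ref{growth}, we reach a contradiction if we can choose $S$ so that, at a generic $p\in S^*$, one of the hypotheses of Lemma~\ref{centralizer} holds for the order $v$ along $S$.

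If $W$ has rank $n$, then $K=\C$ and any $S$ will do. If $W$ has rank $n-1$ and spans a non-integrable distribution, we replace it by $W+[W,W]$, which has rank $n$. We are left with the case where $W$ spans a codimension one foliation, given by a holomorphic $1$-form $\omega$ whose singular set has codimension at least~$2$. If $n=2$, this foliation has an invariant curve through the origin \cite{CS}, which is a common separatrix because $\fs\subset W$. Assume then that $n\geq3$.

\smallskip

\noindent {\sc Case 1}. The singular set of $\omega$ is empty or has codimension at least~$3$.

By Malgrange's theorem \cite{Ma}, the foliation has a non-constant holomorphic first integral $f$ with $f(0)=0$. Choose $S$ inside the invariant set $\{f=0\}$. Then $f\in K$ and $v(f)>0$, so hypothesis (1) holds.

\smallskip

\noindent {\sc Case 2}. The singular set of $\omega$ has codimension~$2$.

This set has positive dimension. It is invariant, since $\mathcal{L}_Y\omega$ is a holomorphic multiple of $\omega$ for each $Y\in\fs$. Choose $S$ inside it. If hypothesis (2) fails, there is a non-zero $u\in K\cap\widehat\cO_p$ with $u(p)=0$. The coefficients of $\omega$ have no common factor, so $du=g\omega$ with $g\in\widehat\cO_p$. Thus $du$ vanishes along $S$, and so does $u$. Hence hypothesis (1) holds.
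\end{proof}

For Theorem~C we construct a closed form directly.

\begin{proof}[Proof of Theorem C]
Let $\fs$ be the abelian algebra spanned by the vector fields in question, and suppose that it has a minimal germ $S$ of dimension at least~$2$. We use the structure (C). An element of $\fz_p$ annihilates the $F_j$, so it has the form $\sum f_iX_i$ with formal meromorphic coefficients. It commutes with each $X_j$, so that $X_j(f_i)=0$. Hence $\fz_p$ is abelian.

Fix a generic point $p_0$. Since $\fz_{p_0}|_S$ is abelian and transitive, any of its elements vanishing at $p_0$ is zero. The Lie algebra of the stabilizer of $J_k(p_0)$ in $G_k$ is given by the solutions up to order $k$ with $Y(p_0)=0$. Their linear parts $DY(p_0)$ form a decreasing sequence of vector spaces. This sequence stabilizes and, as in Lemma~\ref{transitive}, its limit consists of the linear parts of formal solutions. These vanish on $T_{p_0}S$.

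Fix a large $k\geq1$. The stabilizer, being algebraic, then acts on $T_{p_0}S$ through a finite group. This group fixes $X(p_0)\neq0$, because $\gamma=1$ in the gauge transformations. By averaging, we find an invariant linear form on $T_{p_0}S$ taking the value $1$ on $X(p_0)$.

Each jet $\sigma\in\Omega_k$ determines the subspace $T_\sigma=\ker d\varphi(0)$ of $\C^n$. Transporting our linear form by $G_k$ gives linear forms $\theta_\sigma$ on $T_\sigma$. They depend holomorphically on $\sigma$, are equivariant under coordinate changes, and are unchanged by gauge transformations. By Lemma~\ref{transitive}, $\theta(p)=\theta_{J_k(p)}$ is a holomorphic $1$-form on a punctured neighborhood of $0$ in $S$, and $\theta(X)=1$.

Let $p$ be generic and $Y\in\fz_p$. Let $\psi_t$ be the flow of a convergent vector field tangent to $S$ and agreeing with $Y$ to high order at $p$. Then $(\psi_t^*\theta)(p)=\theta_{\sigma_t}$, where $\sigma_t$ is the $k$-jet of $\psi_t^*(\tau,\varphi,X)$ at $p$. By (\ref{system}), the velocity of $\sigma_t$ at $t=0$ is that of a gauge transformation. Hence $(\mathcal{L}_Y\theta)(p)=0$. For $Y,Y'\in\fz_p$, which commute, it follows that
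$$
d\theta(Y,Y')(p)=(\mathcal{L}_Y\theta)(Y')(p)-(\mathcal{L}_{Y'}\theta)(Y)(p)=0 .
$$
By transitivity, $\theta$ is closed. This contradicts Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that there is a minimal germ of dimension at least~$2$, and use the structure (D). The equation $\mathcal{L}_Y\mu=0$ expresses all second derivatives of $Y$ linearly in terms of its first jet $U=(Y_l,\partial_iY_l)$, with meromorphic coefficients. Thus $U$ satisfies a linear system $\partial_iU=M_iU$, $1\leq i\leq n$. Solutions which are independent over $\C$ are independent over $\widehat\cO_p$, by the argument leading to (\ref{span}). Therefore $\dim\fz_p\leq n+n^2$, which contradicts Theorem~\ref{growth}.
\end{proof}

\section{Proof of Theorem A}

A vector field is {\it semi-complete} if each initial condition has a solution, defined on a connected open subset of $\C$, which leaves every compact set as time approaches the boundary of that subset. Restrictions of complete vector fields to open sets have this property, and it passes to invariant analytic subsets. We use the fact, due to Rebelo \cite{Re}, that $t^su(t)\,\partial/\partial t$ is not semi-complete near $0\in\C$ if $s\geq3$ and $u(0)\neq0$. The following deduction is the one in \cite[Lemma~3.2]{RR}.

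\begin{proof}[Proof of Theorem A]
Apply Theorem~B at $p$, with $\fs=\C Z$ and with $W$ the space of germs of the elements of $\mathfrak{X}(M)$. The rank of $W$ is the maximal dimension of an orbit of ${\rm Aut}(M)$, so we obtain a separatrix $\Gamma$.

Let $m$ be the multiplicity of $\Gamma$ and $t$ a coordinate on its normalization. Since $p$ is an isolated zero, $Z$ induces a non-zero semi-complete vector field $t^su(t)\,\partial/\partial t$, with $u(0)\neq0$. Some local coordinate $x$ centered at $p$ has order exactly $m$ in $t$, and then $Z(x)$ has order $m+s-1$. If $J^2(Z)(p)=0$, this order is at least $3m$. Hence $s\geq2m+1\geq3$, which is impossible.
\end{proof}

The same argument shows that a semi-complete germ with an isolated zero has non-zero second jet whenever it is covered by Theorem~B, C or~D.

\begin{rem}\label{threefolds}
To recover \cite[Theorem~A]{RR} in full, it remains to treat the case where $n=3$ and $\mathfrak{X}(M)$ has rank one and dimension at least two. Suppose that $J^2(Z)(p)=0$, so that $Z$ has no separatrix at $p$. Near $p$ the elements of $\mathfrak{X}(M)$ have the form $fZ$ with $f$ holomorphic. The functions $f$ which occur and vanish at $p$ form a non-zero finite-dimensional space on which $Z$ acts nilpotently. Hence one of them is a non-constant first integral. The singular set of the reduced surface $\{f=0\}$ is invariant and so contains no curve. Therefore $f=g^k$, where $g$ has at most an isolated critical point and $Z(g)=0$. Exactness of the Koszul complex writes $Z$ as a cross product ${\rm grad}\,g\times Y$ with $Y$ holomorphic. The zero set of $Z$ is then the degeneracy locus of a $2\times3$ matrix, which has codimension at most two. This is impossible, since $p$ is an isolated zero.
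\end{rem}

\end{document}
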